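\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\done}{\hfill$\Box$\medskip}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Ga}{{\bf G}_a}
\newcommand{\X}{{\cal X}}
\newcommand{\M}{\overline{\cal M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\begin{document}
\title{Invariant Cycles and Denominators\\ in Equivariant Intersection Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper determines, prime by prime, when the integral Chow groups of
a quotient stack are computed by invariant cycles. The answer is then
used to find the exact common denominator of all intersection numbers
on the moduli stack of stable curves.

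A quotient stack $\X=[X/G]$ has two kinds of Chow groups. The naive
groups $A^\circ_*(\X)$ are made from invariant subvarieties of $X$ and
invariant rational functions on them. The groups $A_*(\X)$ of Edidin
and Graham \cite{EG} are made from invariant cycles on $X\times V$, for
large representations $V$. Intersection products, Chern classes and
virtual classes lie in the second kind. There is a natural map
$c:A^\circ_*(\X)\to A_*(\X)$. We prove the following.

\medskip
(1) The map $c$ is an isomorphism at a prime $\ell$ if and only if no
stabilizer contains $\mu_\ell$. If some stabilizer contains $\mu_\ell$,
then $A_*(\X)/\ell$ is non-zero in infinitely many degrees. Thus $c$ is
an isomorphism over $\Z$ exactly when all stabilizers are unipotent
(Theorem \ref{main}). In particular, it is an isomorphism at $p$ for
every Deligne--Mumford quotient stack of characteristic $p$.

\medskip
(2) On a proper Deligne--Mumford quotient stack in characteristic $0$,
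the power of $p$ in the denominator of an intersection number is
bounded by the orders of the stabilizers on any proper
Deligne--Mumford reduction modulo $p$ (Theorem \ref{denom}).

\medskip
(3) In characteristic $0$, the degrees of the classes in
$A_0(\M_{g,n})$ form exactly the group $\frac{1}{M(2g)}\Z$
(Theorem \ref{curves}). Here
$$M(b)=\prod_p p^{\,m_p(b)},\qquad
m_p(b)=\sum_{i\geq 0}\left\lfloor\frac{b}{p^i(p-1)}\right\rfloor$$
is Minkowski's number, the least common multiple of the orders of the
finite subgroups of $GL_b(\Z)$. For $g=1,2,3$ we get $24$, $5760$ and
$2903040$. At primes larger than the degree, the same number bounds the
denominators of genus $g$ Gromov--Witten invariants with algebraic
insertions (Corollary \ref{gw}).

\medskip
Statement (1) is the main theorem, and (2) and (3) are deduced from it.
The stabilizers in characteristic $0$ do not control denominators. On
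$\M_{1,1}$ they have orders $2$, $4$ and $6$, but the Hodge bundle has
degree $1/24$. So its Chern class is not an integral combination of
points. By (1), the $p$-part of this phenomenon always disappears on
reduction modulo $p$, and denominators can then be read off from
automorphism groups.

Gillet \cite{Gi} and Vistoli \cite{Vi} developed intersection theory
on the naive groups with rational coefficients. For Deligne--Mumford
stacks, $c\otimes\Q$ is known to be an isomorphism (\cite{EG},
\cite{Kr}). Edidin and Graham observed that the integral groups can
have torsion in unbounded codimension, and they asked about the
integral theory of moduli stacks of curves. Result (1) says precisely
when such torsion occurs.

The closest earlier results to (1) concern solvable groups.
Hirschowitz \cite{Hi} and Fulton, MacPherson, Sottile and Sturmfels
\cite{FMSS} described ordinary Chow groups by cycles invariant under a
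connected solvable group. Brion \cite{Br} gave such a presentation of
equivariant Chow groups for tori. Morel and Voevodsky \cite{MV} showed
that the \'etale classifying space of $\Z/p$ is
${\bf A}^1$-contractible in characteristic $p$. Haution \cite{Ha} used
invariant cycles to prove fixed point theorems for $p$-groups in
characteristic $p$; these correspond to the global quotient case of
Theorem \ref{denom}(a). Our hypothesis concerns only the stabilizers,
and we treat relations as well as generators. The proof follows the
pattern of Rost's proof of homotopy invariance \cite{Ro}. The converse
is modeled on the localization theorem of \cite{EG}.

Liu and Xu \cite{LX} studied the denominators of intersection numbers
of $\psi$-classes and conjectured their exact values. Theorem
\ref{curves} proves their conjecture at the primes $2$ and $3$. We do
not prove the sharper bound which they predict for $\psi$-classes at
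$p\geq5$, and we do not compute the torsion in $A_*(\M_{g,n})$.

Section 2 sets up a complex of invariant cycles, and Section 3 proves
(1). Sections 4 and 5 prove (2) and (3). Three facts about homogeneous
spaces over an arbitrary field are deferred to the appendix.

\section{Definitions and basic properties}

\subsection{Conventions and notation}

Except in Section \ref{spec}, we work over a field $k$ of any
characteristic. Schemes are separated and of finite type, and
subvarieties are closed and integral. Stabilizers are always
scheme-theoretic stabilizers of geometric points.

By a {\it quotient stack} we mean a stack $\X=[X/G]$, where $X$ is a
scheme and $G=GL_N$. This includes $[Y/H]$ whenever an affine group
scheme $H$ of finite type has a linearized action on a
quasi-projective scheme $Y$: embed $H$ in $G$ and take
$X=Y\times^HG$.

Let $V$ be the space of $N\times m$ matrices, and let $U\subset V$ be
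the set of matrices of rank $N$. Following \cite{EG} and \cite{To},
$$A_i(\X)=A_{i+\dim V}(X\times^GU)\qquad(m\gg0).$$
Thus cycles are indexed by their dimension on the stack. These groups
do not depend on the presentation of $\X$ \cite{EG}.

Unipotent group schemes need not be smooth or connected. In
characteristic $p$ they include $\alpha_p$ and all finite $p$-groups.
We use the following criterion \cite[XVII, 4.6.1]{SGA3}: an affine
group scheme of finite type over an algebraically closed field is
unipotent if and only if it contains $\mu_\ell$ for no prime $\ell$.

\subsection{Invariant cycles}

The group $A^\circ_i(\X)$ is the free abelian group on the invariant
subvarieties of $X$ of dimension $i+\dim G$, modulo the divisors of
functions $f\in(k(W)^*)^G$ on invariant subvarieties $W$ of one
dimension more. If $X\to X/G$ is a principal bundle, then
$A^\circ_*(\X)=A_*(X/G)$ by descent. The map $c$ is the composition of
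flat pullbacks
\begin{equation}\label{cmap}
A^\circ_i(\X)\to A^\circ_{i+\dim V}([X\times V/G])\to
A^\circ_{i+\dim V}([X\times U/G])=A_i(\X).
\end{equation}
The second arrow is an isomorphism for $m\gg0$, because $V-U$ has large
codimension. So $c$ is an isomorphism whenever the naive groups have
the homotopy property.

\subsection{The invariant Gersten complex}

The Gersten complex of a scheme $X$ has the group
$\bigoplus_W K^M_j(k(W))$ in degree $j$. The sum is over all
subvarieties, and $K^M_*$ is Milnor $K$-theory. The differential is the
divisor map in degree $1$ and the tame symbol in degree $2$. The
complex has proper pushforwards, and pullbacks for flat maps of
constant relative dimension. These commute in cartesian squares, and
$q_*q^*=d$ if $q$ is finite and flat of degree $d$
\cite[Sections 3 and 4]{Ro}.

\begin{defn}
For a $G$-scheme $X$, let $C(X)$ be the subcomplex of elements whose
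pullbacks along the action and the projection $G\times X\to X$ agree.
\end{defn}

An element of $C(X)$ has components only on invariant subvarieties, and
each component lies in $C(X)$. Hence
$$C_0(X)=\bigoplus_W\Z,\qquad C_1(X)=\bigoplus_W(k(W)^*)^G,$$
where $W$ runs over the invariant subvarieties. In particular
$H_0C(X)=A^\circ_*(\X)$. Equivariant flat pullback and equivariant
proper pushforward preserve these subcomplexes.

Let $\Lambda$ be $\Z$ or $\Z_{(\ell)}$.

\begin{defn}
A flat $G$-map $\pi:E\to X$ of constant relative dimension is
{\it $1$-acyclic over $\Lambda$} if the cone of
$\pi^*:C(X)\otimes\Lambda\to C(E)\otimes\Lambda$ has $H_0=H_1=0$.
\end{defn}

Equivalently, $\pi^*$ is bijective on $H_0$ and surjective on $H_1$.
A composition of $1$-acyclic maps is therefore $1$-acyclic.

Let $W\subset X$ be an invariant subvariety. There is a dense invariant
open set $W^0\subset W$ such that $[W^0/G]$ is a gerbe over an integral
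algebraic space \cite[Tag 06RC]{St}. Let $F$ be the function field of
this space, and let $Y$ be the fiber of $W^0$ over $\Spec F$. Then $Y$
is a {\it homogeneous space} over $F$, in the sense that
$Y_{\bar F}\simeq G_{\bar F}/H$ for a subgroup scheme $H$. The group
$H$ is a stabilizer for $X$. We call $Y$ the {\it generic orbit} of
$W$.

\begin{lemma}\label{orbitwise}
Suppose that $E\times_XY\to Y$ is $1$-acyclic over $\Lambda$ for the
generic orbit $Y$ of every invariant subvariety of $X$. Then so is
$E\to X$.
\end{lemma}
Proof. Filter $C(X)$ by the dimension of subvarieties, and filter
$C(E)$ by the dimension of their images in $X$. These are finite
filtrations by subcomplexes, and $\pi^*$ respects them. The invariant
subvarieties of $E$ whose image is dense in $W$ correspond to the
invariant subvarieties of $E\times_XY$, with the same function fields.
Thus the associated graded of $\pi^*$ is the direct sum, over all $W$,
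of the maps $C(Y)\to C(E\times_XY)$. The cone of $\pi^*$ therefore has
a finite filtration whose quotients have $H_0=H_1=0$. \done

\section{The comparison theorem}

\subsection{Statement and consequences}

\begin{thm}\label{main}
Let $\X$ be a quotient stack over $k$, and let $\ell$ be a prime,
possibly equal to the characteristic. The following are equivalent.

(a) No stabilizer contains $\mu_\ell$.

(b) $c:A^\circ_*(\X)\otimes\Z_{(\ell)}\to A_*(\X)\otimes\Z_{(\ell)}$ is
an isomorphism.

(c) $A_i(\X)/\ell=0$ for all $i\ll0$.

\noindent
In particular, $c$ is an isomorphism with integer coefficients if and
only if all stabilizers are unipotent.
\end{thm}

\begin{cor}\label{wild}
Let $\X$ be a Deligne--Mumford quotient stack in characteristic $p>0$.
Then $A_*(\X)\otimes\Z_{(p)}=A^\circ_*(\X)\otimes\Z_{(p)}$, and these
groups vanish in negative dimension. If $\X$ is smooth, the naive
groups have an intersection product with $\Z_{(p)}$ coefficients. If in
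addition all stabilizers are $p$-groups, they have one with $\Z$
coefficients.
\end{cor}
Proof. An \'etale group scheme does not contain $\mu_p$. The product is
transported from $A_*(\X)$. \done

\begin{cor}
Let $\X$ have finite stabilizers, not necessarily reduced. Then
$A_*(\X)$ has $\ell$-torsion in infinitely many degrees if and only if
some stabilizer contains $\mu_\ell$.
\end{cor}
Proof. The orders of the stabilizers are bounded, so (a) holds for some
prime. Hence $A_i(\X)$ is a torsion group for $i<0$. If (a) holds for
$\ell$, these groups have no $\ell$-torsion, by (b). Otherwise
infinitely many of them are non-zero modulo $\ell$, and so have
$\ell$-torsion. \done

\paragraph{Example.}
Weierstrass equations present $\M_{1,1}$ as the quotient of
${\bf A}^5-Z$ by an extension of ${\bf G}_m$ by a split unipotent
group. Here $Z$ is the reduced locus of cuspidal cubics, which is an
affine space. So the Chow ring is $\Z[t]/([Z])$. In characteristic $2$
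the locus $Z$ is $a_1=a_3=0$, and in characteristic $3$ it is
$b_2=b_4=0$. Otherwise it is $c_4=c_6=0$. The three rings are
$$\Z[t]/(3t^2),\qquad \Z[t]/(8t^2),\qquad \Z[t]/(24t^2).$$
In characteristic $2$ the Hodge class $t$ is the class of the
supersingular point $a_1=0$, which has $24$ automorphisms.

\medskip
The implication (b)$\Rightarrow$(c) is clear, since $A^\circ_i(\X)=0$
for $i<-\dim G$. The next two subsections prove (a)$\Rightarrow$(b) and
(c)$\Rightarrow$(a).

\subsection{The homotopy property}

\begin{lemma}\label{torsor}
Let $P\to X$ be a $\Ga$-torsor with a compatible action of $G$ which
commutes with $\Ga$. Then $P\to X$ is $1$-acyclic over $\Z$.
\end{lemma}
Proof. By Lemma \ref{orbitwise} we may assume that $X=Y$ is a
homogeneous space over a field $F$. Then $H_0C(Y)=\Z$ and
$H_1C(Y)=F^*$.

By Lemma \ref{quot} of the appendix there is a faithfully flat
invariant map $P\to Q$ whose fibers are homogeneous spaces, with
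$Q=\Spec F$ or $Q={\bf A}^1_F$. The fibers are geometrically integral.
So the invariant subvarieties of $P$ are the inverse images of the
subvarieties of $Q$, and their invariant rational functions are pulled
back from $Q$. Thus pullback maps the Gersten complex of $Q$ into
$C(P)$, and is bijective in degrees $0$ and $1$.

This proves the lemma if $Q=\Spec F$. Let $Q={\bf A}^1_F$. Every closed
point $x\in Q$ is a principal divisor, so $H_0C(P)=\Z[P]$. The cycles of
degree $1$ form the group $F^*\oplus\bigoplus_xF(x)^*$. The tame symbol
$K^M_2(F(t))\to\bigoplus_xF(x)^*$ is surjective
\cite[Theorem 2.3]{Mi}. Hence $F^*$ maps onto $H_1C(P)$. \done

\begin{prop}\label{homotopy}
If no stabilizer for $X$ contains $\mu_\ell$, then every equivariant
vector bundle $\pi:E\to X$ is $1$-acyclic over $\Z_{(\ell)}$.
\end{prop}
Proof. {\it Step 1.} Suppose that all stabilizers are unipotent. By
Lemma \ref{orbitwise} we may assume that $X=Y$ is a homogeneous space.
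If $E$ has positive rank, it has a nowhere vanishing invariant section
by Lemma \ref{section}. Translation by this section makes
$E\to E/{\cal O}_Y$ a torsor as in Lemma \ref{torsor}. By induction on
the rank, $\pi$ is a composition of $1$-acyclic maps.

{\it Step 2.} In general we may again assume that $X=Y$ is a
homogeneous space. By Lemma \ref{sylow} there is a finite flat $G$-map
$q:Y'\to Y$, of degree $d$ prime to $\ell$, such that $Y'$ has
unipotent stabilizers. Let $\pi'$ be the base change of $\pi$ to $Y'$.
Pullback and pushforward along $q$ give maps
$${\rm cone}(\pi^*)\to{\rm cone}(\pi'^*)\to{\rm cone}(\pi^*)$$
whose composition is multiplication by $d$. After tensoring with
$\Z_{(\ell)}$, the middle complex has $H_0=H_1=0$ by Step 1, and $d$ is
invertible. \done

Apply the proposition to $X\times V\to X$. It shows that the first
arrow of (\ref{cmap}) is an isomorphism at $\ell$. This proves
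(a)$\Rightarrow$(b).

\subsection{Classes of unbounded codimension}

Suppose that some stabilizer contains $\mu_\ell$. We show that (c)
fails. Representations of $\mu_\ell$ are diagonalizable. So after
translating the point, we may assume that this subgroup $\mu$ lies in
the diagonal torus $T\subset G$. It is then defined over $k$, and the
fixed subscheme $Z=X^\mu$ is non-empty, closed and $T$-invariant.

The map $X\times^TU\to X\times^GU$ is an affine bundle over a flag
bundle. Hence the equivariant Chow group $A^T_*(X)$ is a finite direct
sum of shifted copies of $A_*(\X)$. It is a module over
$S={\rm Sym}(\hat T)$, and restriction of characters to $\mu$ gives a
surjection $S\to\F_\ell[t]$. A non-zero ideal of $\F_\ell[t]$ has
elements of arbitrarily high degree, so the next lemma completes the
proof of Theorem \ref{main}.

\begin{lemma}
There is a non-zero homogeneous $S$-linear map
$\rho:A^T_*(X)\to\F_\ell[t]$.
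\end{lemma}
Proof. Let $I$ be the ideal of $Z$. Restriction to a $T$-invariant open
set is surjective on $A^T_*$. Replacing $X$ by such a set, we may assume
that $W=Z_{red}$ is a variety and that $(I/I^2)|_W$ is locally free.
Let $E$ be the dual bundle and $r$ its rank. The reduced normal cone
$(C_ZX)_{red}$ is a closed subscheme of $E$.

On a $\mu$-invariant affine open set, $I$ is generated by the
eigenfunctions of non-zero weight, and $\mu$ acts trivially on the
quotient by $I$. So the weights $w_1,\dots,w_r\in\F_\ell$ of $\mu$ on
$E$ are non-zero.

Let $\rho$ be the composition
$$A^T_*(X)\to A^T_*(C_ZX)\to A^T_*(E)\simeq A^T_*(W)\to
A^\mu_*(W)/\ell\to\F_\ell[t].$$
The first map is specialization to the normal cone
\cite[Section 5.2]{Fu}, applied on $X\times^TU$. The second is
pushforward, and the third is restriction to $\mu$. Since $\mu$ acts
trivially on $W$, we have $A^\mu_*(W)/\ell=A_*(W)\otimes\F_\ell[t]$,
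and the last map takes the coefficient of $[W]$. All these maps commute
with Chern classes, so $\rho$ is $S$-linear.

The class $[W]$ specializes to the zero section of $E$. This
corresponds to $c^T_r(E)\cap[W]$ in $A^T_*(W)$. Thus
$\rho([W])=w_1\cdots w_r\,t^r\neq0$. \done

\section{Degrees of zero-cycles}

\subsection{The degree map}

Let $\X$ be a proper Deligne--Mumford quotient stack over $k$. For a
closed point $x$, let $k(x)$ be the residue field of its residual
gerbe, and let $\Aut(x)$ be its geometric stabilizer. The formula
$$\deg[x]=\frac{[k(x):k]}{|\Aut(x)|}$$
defines a homomorphism $A^\circ_0(\X)\to\Q$ \cite{Vi}. Since
$c\otimes\Q$ is an isomorphism, we obtain the usual degree map
$\deg:A_0(\X)\to\Q$.

If $B$ is a finite $k$-algebra and $z:\Spec B\to\X$ is a morphism, then
\begin{equation}\label{deg}
\deg z_*[\Spec B]=\dim_kB.
\end{equation}
The classes $z_*[\Spec B]$ with $B$ a field span $A_0(\X)\otimes\Q$. So
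(\ref{deg}) characterizes the degree. It follows that degrees are
preserved by field extension and by pushforward along projective
morphisms.

\subsection{Reduction modulo $p$}\label{spec}

\begin{thm}\label{denom}
(a) Let $\X$ be a proper Deligne--Mumford quotient stack over a field
$k$ of characteristic $p>0$. Then $\deg A_0(\X)\otimes\Z_{(p)}$ is
generated by the numbers $[k(x):k]/|\Aut(x)|$.

(b) Let $R$ be a discrete valuation ring with fraction field $K$ and
residue field $k$ of characteristic $p>0$. Let $\X=[X/GL_N]$ be a
proper Deligne--Mumford stack over $R$. Let $p^a$ be the largest power
of $p$ which divides the order of a stabilizer of $\X_k$. Then for
every field $L\supset K$ and every $\alpha\in A_0(\X_L)$,
$$p^a\deg\alpha\in\Z_{(p)}.$$
\end{thm}
Proof. Part (a) follows from Corollary \ref{wild}.

In (b), the class $\alpha$ is defined over a finitely generated
extension of $K$. The valuation extends to a discrete valuation of this
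field: take the Gauss valuation on a transcendence basis, and then
extend it to the remaining finite extension. After completing, we may
assume that $L=K$ and that $R$ is complete. Neither $a$ nor
$\deg\alpha$ has changed.

The specialization map of \cite[Section 20.3]{Fu} for the $R$-scheme
$X\times^GU$ gives a homomorphism of integral Chow groups
$$\sigma:A_0(\X_K)\to A_0(\X_k).$$
We claim that $\sigma$ preserves degrees. It suffices to check this on
classes $z_*[\Spec K']$, with $K'$ a finite extension of $K$. By the
valuative criterion, after enlarging $K'$ the map $z$ extends to
$\Spec R'\to\X$, where $R'$ is the integral closure of $R$ in $K'$.
Since $R$ is complete, $R'$ is a finite free $R$-module. Since $\X$ has
finite diagonal, the extended map is finite. Specialization commutes
with flat pullback and proper pushforward, so
$$\sigma z_*[\Spec K']=z_*[\Spec(R'\otimes_Rk)].$$
By (\ref{deg}) the right side has degree $[K':K]$, which proves the
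claim. Now apply (a) to $\sigma\alpha$. \done

{\bf Remark.} We do not assume that $\X$ is smooth, or that it is flat
over $R$. The theorem therefore applies to virtual classes, which are
integral by \cite[Theorem 5.2.1]{Kr}.

\section{Intersection numbers on moduli}

\subsection{Stable curves}

Let $2g-2+n>0$. Over $\Z$ the stack $\M_{g,n}$ is proper and
Deligne--Mumford, and it is the quotient by $GL_N$ of a scheme of
pluricanonically framed curves (\cite{DM}, \cite{Kn}).

\begin{thm}\label{curves}
Over any field $K$ of characteristic $0$,
$$\deg A_0(\M_{g,n})=\frac{1}{M(2g)}\,\Z.$$
\end{thm}

The upper bound rests on the following lemma.

\begin{lemma}\label{schur}
The order of the automorphism group of a stable pointed curve of genus
$g$, over an algebraically closed field of any characteristic, divides
$M(2g)$.
\end{lemma}
Proof. The forgetful maps $\M_{g,n+1}\to\M_{g,n}$ are representable
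\cite{Kn}, so they are injective on automorphism groups. For $g=0$ the
group is trivial. For $g=1$ we reduce to $n=1$, where the order divides
$24=M(2)$.

For $g\geq2$ we reduce to a stable curve $C$ without markings. By
\cite[Theorem 1.13]{DM}, $\Aut(C)$ acts faithfully on ${\rm Pic}^0(C)$.
This is an extension of an abelian variety $A$ by a torus $T$, with
$\dim A+\dim T=g$. An automorphism which is trivial on $T$ and on $A$
differs from the identity by a homomorphism $A\to T$, so it is the
identity. Let $q$ be a prime different from the characteristic. Then
$\Aut(C)$ acts faithfully on
$$(\hat T\otimes\Q_q)\oplus V_q(A),$$
where $V_q(A)$ is the rational Tate module. This space has dimension at
most $2g$, and the traces are integers \cite[Section 19]{Mu}. By a
theorem of Schur \cite[Theorem 2]{Se}, a finite subgroup of
$GL_b({\bf C})$ with rational traces has order dividing $M(b)$. Since
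$M(b)$ divides $M(2g)$ for $b\leq2g$, the lemma follows. \done

Proof of Theorem \ref{curves}. Put $D_{g,n}=\deg A_0(\M_{g,n})$. For
each prime $p$, apply Theorem \ref{denom}(b) with $R=\Z_{(p)}$ and
$L=K$. By Lemma \ref{schur} we obtain
$D_{g,n}\subset\frac{1}{M(2g)}\Z$.

For equality it suffices to find, for each $p$, an element of $D_{g,n}$
of $p$-adic valuation at most $-m_p(2g)$. Pushforward along forgetful
maps and their sections shows that $D_{g,n+1}\subset D_{g,n}$, with
equality if $n\geq1$. So we may choose $n\geq1$ as we please. The case
$g=0$ is trivial, since $\M_{0,3}=\Spec K$. Let $g\geq1$.

\medskip
{\it The primes $2$ and $3$.} We use the formula (\cite{Ko}; see also
\cite{FP})
\begin{equation}\label{witten}
\int_{\M_{g,1}}\psi^{3g-2}=\frac{1}{24^g\,g!}.
\end{equation}
The denominator has the required valuations, because
$$m_2(2g)=3g+v_2(g!),\qquad m_3(2g)=g+v_3(g!).$$

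{\it The primes $p\geq5$.} We construct one-pointed stable curves $C_j$
over $K(\zeta_p)$, with faithful actions of $p$-groups $P_j$. Let $C_0$
be the smooth curve $y^2=x^p+1$, marked at infinity, and let
$P_0=\Z/p$. To form $C_{j+1}$, attach a copy of $C_j$ by its marked
point to each $p$-th root of unity in $\PP^1$, and mark the point $0$.
Let $P_{j+1}=P_j\wr\Z/p$. Then $C_j$ has genus $p^j(p-1)/2$, and
$v_p(|P_j|)=1+p+\cdots+p^j$.

Let $h=\lfloor2g/(p-1)\rfloor$, and write $h=\sum a_jp^j$ in base $p$.
Take $\PP^1$ with three marked rational points. At further rational
points attach $a_j$ copies of $C_j$ for each $j$, together with
$g-h(p-1)/2$ elliptic curves defined over $\Q$. The result is a stable
curve of genus $g$ over $K(\zeta_p)$. Let $x\in\M_{g,3}$ be the
corresponding closed point. Then $[K(x):K]$ divides $p-1$, while
$$v_p(|\Aut(x)|)\geq\sum_ja_j(1+p+\cdots+p^j)
=\sum_{i\geq0}\lfloor h/p^i\rfloor=m_p(2g).$$
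So $\deg[x]$ has valuation at most $-m_p(2g)$. \done

\begin{cor}\label{taut}
The integral over $\M_{g,n}$ of any integer polynomial in the classes
$\psi_i$, $\kappa_i$, $\lambda_i$ and the fundamental classes of closed
substacks lies in $\frac1{M(2g)}\Z$. For $g\geq1$, let $d_g$ be the
least common multiple of the denominators of the numbers
$\int_{\M_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}$, taken over all $n$ and
all $k_i$. Then
$$v_2(d_g)=3g+v_2(g!),\qquad v_3(d_g)=g+v_3(g!).$$
\end{cor}
Proof. These classes lie in the integral Chow ring, so the first
statement follows from Theorem \ref{curves}. Formula (\ref{witten})
shows that the bound is attained at $2$ and $3$. \done

\subsection{Stable maps}

Let $Y\subset\PP^r$ be a smooth complex projective variety, and let
$\beta$ be a curve class of degree $d>0$. For $\gamma_i\in A^*(Y)$
consider the Gromov--Witten invariant
$$I=\deg\Big(\prod_{i=1}^n\psi_i^{k_i}\,{\rm ev}_i^*\gamma_i\cap
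[\M_{g,n}(Y,\beta)]^{\rm vir}\Big).$$

\begin{cor}\label{gw}
No prime $p>d$ divides the denominator of $M(2g)\,I$.
\end{cor}
Proof. The virtual class is integral \cite{Kr}. Pushing forward, we see
that $I$ is the degree of a class in $A_0(\M_{g,n}(\PP^r,d))$. For
$p>d$ this stack is a proper Deligne--Mumford quotient stack over
$\Z_{(p)}$ (\cite{BM}, \cite{AO}). Let $f:C\to\PP^r$ be a stable map of
degree $d$ in characteristic $p$, and let $P$ be a $p$-group of
automorphisms of $f$. By Theorem \ref{denom}(b) it suffices to show
that $|P|$ divides $M(2g)$.

Choose three general hyperplanes. Their inverse images are disjoint
sets of smooth unmarked points, and each of them meets every component
which $f$ does not contract. Each set is $P$-invariant and has at most
$d<p$ elements, so $P$ fixes it pointwise. Marking these points makes
$C$ a stable pointed curve on which $P$ acts faithfully. Now apply
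Lemma \ref{schur}. \done

{\bf Remarks.} (1) Good reduction of $Y$ at $p$ is not required.

(2) The condition $p>d$ cannot be weakened. In genus $0$ we have
$M(0)=1$, while the one-point descendant of a point in $\PP^r$ equals
$1/(d!)^{r+1}$.

\section{Appendix}

Throughout the appendix, $Y$ is a homogeneous space under $G=GL_N$ over
a field $F$, and $Y_{\bar F}=G/H$. The field may be imperfect, $H$ may
be non-reduced, and $Y$ need not have a rational point. Since $G$ is
smooth and connected, $Y$ is smooth and geometrically integral.

\subsection{Torsors and vector bundles}

\begin{lemma}\label{quot}
Let $P\to Y$ be a $\Ga$-torsor with a compatible action of $G$ which
commutes with $\Ga$, and let $Q=\Spec\Gamma(P,{\cal O})^G$. Then
$P\to Q$ is faithfully flat, its fibers are homogeneous spaces under
$G$, and $Q$ is isomorphic to $\Spec F$ or ${\bf A}^1_F$.
\end{lemma}
Proof. The formation of $Q$ commutes with field extension. Over
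$\bar F$ we have $P=(G\times\Ga)/H'$ for a subgroup scheme $H'$. Let
$J$ be the image of $H'$ in $\Ga$. Then $P_{\bar F}\to\Ga/J$ is
faithfully flat, and it is the quotient by the normal subgroup $G$. Its
target is affine, so it equals $Q_{\bar F}$. This proves the first two
claims.

The group $J$ is the kernel of the action of $\Ga$ on $Q$. Hence it is
defined over $F$, and $Q$ is a torsor under $\Ga/J$. If $J=\Ga$, then
$Q=\Spec F$. Otherwise $J$ is the kernel of a non-zero additive
polynomial. Then $\Ga/J\simeq\Ga$, and the torsor is trivial. \done

\begin{lemma}\label{section}
If $H$ is unipotent, every equivariant vector bundle $E$ of positive
rank on $Y$ has a nowhere vanishing invariant section.
\end{lemma}
Proof. The space $\Gamma(Y,E)^G$ commutes with field extension. Over
$\bar F$ it is the space of $H$-invariants in a fiber of $E$, which is
non-zero because $H$ is unipotent. The zero locus of a non-zero
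invariant section is a proper invariant closed subset, so it is empty.
\done

\subsection{Covers with unipotent stabilizers}

\begin{lemma}\label{sylow}
If $H$ does not contain $\mu_\ell$, there is a finite flat $G$-map
$Y'\to Y$, of degree prime to $\ell$, such that $Y'$ has unipotent
stabilizers.
\end{lemma}
Proof. The group $H$ contains no non-trivial torus, so the smooth
connected group $H^0_{red}$ is unipotent.

{\it Step 1. We may assume that $H^0$ is unipotent.} This is automatic
in characteristic $0$. In characteristic $p>0$, the group $H^0$
contains no $\mu_q$ with $q\neq p$, since such a subgroup would lie in
$H^0_{red}$. So if $\ell=p$, then $H^0$ is unipotent by the criterion
of Section 2.1.

Suppose that $\ell\neq p$. The map $G/H_{red}\to Y_{\bar F}$ is finite,
flat and radicial, and its degree is a power of $p$. Changing the base
point of $Y_{\bar F}$ gives an equivariantly isomorphic cover. The
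isomorphism is unique, because the covers are reduced and radicial. By
Galois descent the cover is defined over the perfect closure of $F$,
hence over a finite purely inseparable extension $F'$. We obtain a
homogeneous space over $F'$ with stabilizer $H_{red}$, which is finite
and flat of $p$-power degree over $Y$. Replace $Y$ by this space.

{\it Step 2.} The finite \'etale $G$-cover $G/H^0\to Y_{\bar F}$ is
defined over a finite separable extension of $F$, because purely
inseparable extensions do not change the category of \'etale covers.
Taking a Galois closure, we get a finite \'etale Galois $G$-cover
$\tilde Y\to Y$ whose stabilizers are conjugate to $H^0$. Let $\Gamma$
be an $\ell$-Sylow subgroup of its Galois group, and set
$Y'=\tilde Y/\Gamma$. The degree of $Y'$ over $Y$ is prime to $\ell$.
Each stabilizer $H_1$ of $Y'$ is an extension of a finite $\ell$-group
by a connected unipotent group.

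If $\ell$ is the characteristic, then $H_1$ is unipotent. Otherwise we
claim that $H_1$ is connected. If not, choose a geometric point of
$H_1$ whose image in $\pi_0(H_1)$ has order $\ell$. Its semisimple part
$s$ has the same image. The element $s^\ell$ is semisimple and lies in
a unipotent group, so $s^\ell=1$. Then $s$ generates a copy of
$\mu_\ell$ in a conjugate of $H$, contrary to hypothesis. \done

\end{document}
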